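# A short proof of the Enriquez–Rubtsov quantization theorem for curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Rubtsov gave generators and relations for a Hopf algebra quantizing a Manin triple attached to $\mathfrak{sl}_2$, a compact curve and a meromorphic differential. We give a short, self-contained proof of their theorem, in every genus, with the central element and the derivation, and including flatness. The proof uses no Riccati equation, no Hopf pairing and no quantum double.

## 1. Introduction

The theorem is [ER1, Theorem 5]. Its known proof, surveyed in [ER3, §1], has three parts.

1. A kernel calculus [ER1, §3] produces the $e$–$e$ relation and the identity that makes it consistent. It uses a Riccati equation for the Green kernel, a recursion for all its derivatives, and a nonlinear system of differential equations.
2. A Poincaré–Birkhoff–Witt (PBW) theorem for that relation is proved with shuffle algebras [ER2].
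3. Two Hopf algebras $U_\hbar\mathfrak g_\pm$ and a Hopf pairing are constructed, and the algebra is identified with their double [ER1, ER2].

The later accounts [EF, E] use the same kernel calculus. The paper [E] treats all semisimple Lie algebras, and obtains PBW from shuffle algebras and Lie bialgebra duality. I know of no simpler proof in the literature.

**What is new** is the proof.

- Part 1 is replaced by one observation: the Green kernel is $\partial_z\log(z-w)$ plus a regular function. This factors the structure function as $-p(w,z)/p(z,w)$ in a few lines (Lemma 1). Its zero and pole were known [ER3, EF], but were deduced from the kernel calculus by a further differential equation.
- Part 3 disappears. One exchange lemma (Lemma 2) drives both the PBW theorem for the whole algebra and the coproduct.
- The antipode is never checked against the relations. It is lifted from $\hbar=0$.

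Several ideas are borrowed. From part 2 we keep the symmetrization map of Feigin and Odesskii [FO], used here for one paragraph. The module in §5 follows the classical proof of triangular decomposition (see [J, Ch. 4], and [H] for currents). Drinfeld coproducts with general structure functions appear in [DI]. Lifting an antipode by convolution is standard.

Section 8 matches our formulas with the printed ones.

## 2. The kernel

Fix a smooth connected compact complex curve and a meromorphic one-form $\omega\ne0$. Fix a finite non-empty set of marked points $s$ containing the zeros and poles of $\omega$, with local coordinates $t_s$. Put
$$k=\bigoplus_s\mathbb C((t_s)),\qquad \langle\varphi,\varphi'\rangle=\sum_s\operatorname{res}_s\varphi\varphi'\omega,\qquad \partial\varphi=d\varphi/\omega .$$
The derivation $\partial$ is skew-adjoint. It preserves the Lagrangian subring $R\subset k$ of functions with poles only at the marked points.

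Fix a Lagrangian complement $\Lambda$ of $R$ commensurable with $\bigoplus\mathbb C[[t_s]]$, and dual bases $r^i\in R$, $\lambda_i\in\Lambda$ with $\lambda_i\to0$. Write $\tilde F(z,w)=F(w,z)$ and set
$$C(z,w)=\sum_i\lambda_i(z)r^i(w),\qquad \delta=C+\tilde C,\qquad q=\exp\hbar,\qquad T=\frac{q^\partial-q^{-\partial}}{2\hbar\partial}.$$
Thus $\delta$ is the kernel of the identity of $k$. As in [ER1, (2.1)], fix any $\tau\in(R\otimes R)[[\hbar]]$ with
$$\tau+\tilde\tau=(T_z-T_w)\tilde C. \tag{1}$$
Define
$$G=T_zC+\tau,\qquad g=q^{2G},\qquad \gamma=(\partial_z+\partial_w)G .$$

Let $k_m$ be the direct sum, over $m$-tuples of marked points, of the rings $\mathbb C[[t_1,\dots,t_m]][t_1^{-1},\dots,t_m^{-1}]$. Elements of $k_m[[\hbar]]$ are called *regular*. A *unit* is a regular function congruent to $1$ modulo $\hbar$.

Let $k_w((z))$ be the ring of Laurent series in $z$, at each marked point, whose coefficients are elements of $k$ in the variable $w$. Then $C\in k_w((z))$, and $k_w((z))\cap k_z((w))=k_2$.

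Choose distinct constants $\xi_s$, and put $\zeta=(\xi_s+t_s)_s\in k$ and $\theta(z,w)=\zeta(z)-\zeta(w)$. This function generates the ideal of the diagonal in $k_2$.

**Lemma 1.** *We have $\gamma\in(\wedge^2R)[[\hbar]]$. Moreover, there is a function $p$, equal to a unit times $q^{\partial_z}\theta$, such that*
$$p\,g=-\tilde p,\qquad (\partial_z+\partial_w)p=\mu p\quad\text{with }\mu\text{ regular}.$$

*Proof.* By Cauchy's formula, $\delta$ is the expansion of $\partial_z\theta/\theta$ in $k_z((w))$ minus its expansion in $k_w((z))$. Hence the series $\tilde C-\partial_z\theta/\theta\in k_z((w))$ equals $-C-\partial_z\theta/\theta\in k_w((z))$, and so it is regular. Thus $\tilde C$ and $-C$ are the two expansions of one function
$$A=\partial_z\log\theta+\text{regular},\qquad \tilde A=-A .$$
We may now compute in $k_2[\theta^{-1}][[\hbar]]$. There $G=\tau-T_zA$, and (1) says that $\tilde G=-G$.

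The function $(\partial_z+\partial_w)\theta$ vanishes on the diagonal, so it is a regular multiple of $\theta$. Therefore $(\partial_z+\partial_w)A$ is regular, and so is $\gamma$. Each $\hbar$-coefficient of $\gamma$ has its $w$-part in $R$, with bounded poles, hence in a finite-dimensional space $R'$. By antisymmetry it lies in $\wedge^2R'$.

Put $\theta_\pm=q^{\pm\partial_z}\theta$. Then $(\partial_z+\partial_w)\theta_\pm$ is a regular multiple of $\theta_\pm$. So $-\tilde\theta_+=q^{\partial_z+\partial_w}\theta_-$ is a unit times $\theta_-$. By the definition of $T$,
$$2\hbar G=\log(\theta_-/\theta_+)+\hbar\cdot\text{regular}=\log(-\tilde\theta_+/\theta_+)+2\hbar\rho$$
with $\rho$ regular. Since $G$ and the last logarithm are antisymmetric, so is $\rho$. Take $p=q^{-\rho}\theta_+$. ∎

## 3. The theorem

**The Manin triple.** Let $\mathfrak g=\mathfrak{sl}_2(k)\oplus\mathbb Cc\oplus\mathbb CD$, with $c$ central and
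$$[x[\varphi],y[\varphi']]=[x,y][\varphi\varphi']+\operatorname{tr}(xy)\langle\partial\varphi,\varphi'\rangle c,\qquad [D,x[\varphi]]=x[\partial\varphi].$$
The invariant form is given by $(x[\varphi],y[\varphi'])=\operatorname{tr}(xy)\langle\varphi,\varphi'\rangle$ and $(D,c)=1$. The two Lagrangian subalgebras are
$$\mathfrak g_+=h[R]\oplus e[k]\oplus\mathbb CD,\qquad \mathfrak g_-=h[\Lambda]\oplus f[k]\oplus\mathbb Cc .$$

**Infinite sums.** The *letters* are $c$ and $D$, of degree $0$, and $e[t_s^j],f[t_s^j],h[t_s^j]$, of degree $j$. Order them totally, compatibly with degree. A word is *ordered* if its letters are non-decreasing. A set of words is *bounded* if their lengths are bounded above and the degrees of their letters are bounded below.

Let $\mathcal F$ be the algebra of formal $\mathbb C[[\hbar]]$-combinations of words that, modulo each $\hbar^n$, involve a bounded set of words. This is the completed tensor algebra of [ER2]. A family in $\mathcal F$ is *summable* if, modulo each $\hbar^n$, it involves a bounded set of words, each finitely often.

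*Continuous* maps are those that respect such sums. Ideals and subalgebras are understood to be closed under them. Tensor products are completed in the same way, so that $k^{\otimes m}=k_m$. We use two standard facts.

- Ordered words form a topological basis of $U(\mathfrak g):=\mathcal F/(\hbar,\ xy-yx-[x,y])$. This is the classical PBW theorem. Straightening is continuous because a bracket lowers total degree by at most a constant.
- A continuous map between modules of the form $V[[\hbar]]$ has a continuous inverse, or right inverse, if it has one modulo $\hbar$. The inverse is a geometric series.

**The relations.** A *field* $X(z)$ is a continuous linear map $\varphi\mapsto X[\varphi]=\langle X(z),\varphi(z)\rangle$ on $k$. Besides $e(z)$, $f(z)$ and $h(z)$, we use
$$a(z)=h[G(z,\cdot)],\quad \ell(z)=h[\gamma(z,\cdot)],\quad b(z)=\sum_ih[\lambda_i]r^i(z),\quad K^+=q^{a},\quad K^-=q^{-b}.$$
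Put $\sigma=q^{-c\partial}$, and write $X(\sigma z)$ for $(\sigma X)(z)$. Let $\nabla$ be $\operatorname{ad}D$ plus the sum of $\partial$ over all variables. Finally put
$$\{X,Y\}_+=p\,X(z)Y(w)+\tilde p\,Y(w)X(z),\qquad \{X,Y\}_-=\tilde p\,X(z)Y(w)+p\,Y(w)X(z).$$
Each condition $\{X,Y\}_\pm=0$ is symmetric in $X$ and $Y$.

Let $\mathcal U$ be the quotient of $\mathcal F$ in which $c$ is central and, for $r,r'\in R$,
$$\begin{gathered}[h[r],h[r']]=0,\qquad [h[r],b(w)]=\tfrac2\hbar\big(r(w)-r(\sigma w)\big),\\ [b(z),b(w)]=\tfrac2\hbar\big(G(w,z)-G(\sigma w,\sigma z)\big),\end{gathered}\tag{R1}$$
$$\begin{aligned}[h[r],e(w)]&=2r(w)e(w),&\quad [b(z),e(w)]&=2G(w,\sigma z)e(w),\\ [h[r],f(w)]&=-2r(w)f(w),&\quad [b(z),f(w)]&=-2G(w,z)f(w),\end{aligned}\tag{R2}$$
$$[e(z),f(w)]=Q(z,w):=\tfrac1\hbar\big(\delta(z,w)K^+(w)-\delta(z,\sigma w)K^-(w)\big),\tag{R3}$$
$$\{e,e\}_+=0,\qquad\{f,f\}_-=0,\tag{R4}$$
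$$[D,h[r]]=h[\partial r],\quad \nabla e=\tfrac\hbar2\ell e,\quad \nabla f=\tfrac\hbar2\ell f,\quad \nabla b=-\tfrac12(1+\sigma)\ell.\tag{R5}$$

**The Hopf structure.** Subscripts $1,2$ indicate tensor factors, and $\Gamma=(h\otimes h)[\gamma]$. Let $c$ and $h[r]$ be primitive, and put
$$\begin{aligned}\Delta b(z)&=b_1(z)+b_2(\sigma_1z),&\quad \Delta e(z)&=e_1(z)K_2^+(z)+e_2(z),\\ \Delta D&=D_1+D_2-\tfrac\hbar4\Gamma,&\quad \Delta f(z)&=f_1(z)+K_1^-(z)f_2(\sigma_1z).\end{aligned}\tag{2}$$
Let $\varepsilon$ vanish on $\mathfrak g$. Let $S'$ change the signs of $c$, $D$ and $h[r]$, and put
$$S'b=-\sigma^{-1}b,\qquad S'e=-(K^+)^{-1}e,\qquad S'f=-\sigma^{-1}\big(f\,(K^-)^{-1}\big).\tag{3}$$

These formulas need a further completion, and we take that of [EF]. Let $I_N\subset\mathcal U$ be the left ideal generated by the letters of degree $\ge N$. Let $\hat{\mathcal U}=\varprojlim\mathcal U/(I_N+\hbar^n\mathcal U)$, and let $\hat{\mathcal U}\hat\otimes\hat{\mathcal U}$ be the limit of the tensor squares of these quotients. Define $\hat U(\mathfrak g)$ likewise, and define $\check{\mathcal U}$ using right ideals.

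**Theorem** (Enriquez–Rubtsov). *For all the data above, these formulas define a topological Hopf algebra quantizing $(\mathfrak g,\mathfrak g_+,\mathfrak g_-)$. Precisely:*

**(a)** *$\mathcal U/\hbar\mathcal U=U(\mathfrak g)$, and the ordered words form a topological $\mathbb C[[\hbar]]$-basis of $\mathcal U$. The subalgebras generated by $\mathfrak g_\pm$ are flat deformations of $U(\mathfrak g_\pm)$. The completion $\hat{\mathcal U}$ is an algebra containing $\mathcal U$, and is isomorphic to $\hat U(\mathfrak g)[[\hbar]]$ as a topological module.*

**(b)** *$\Delta$ extends to a coassociative algebra map $\hat{\mathcal U}\to\hat{\mathcal U}\hat\otimes\hat{\mathcal U}$ with counit $\varepsilon$. It restricts to the closures of the two subalgebras.*

**(c)** *$S'$ extends to an anti-isomorphism $\check{\mathcal U}\to\hat{\mathcal U}$, and it is a skew antipode:*
$$\sum S'(u_{(2)})u_{(1)}=\varepsilon(u)=\sum u_{(2)}S'(u_{(1)})\qquad(u\in\mathcal U).$$
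*Its inverse is the antipode.*

**(d)** *Modulo $\hbar$, $\Delta$ is the usual coproduct, and $(\Delta-\Delta^{\rm op})/\hbar$ restricts on $\mathfrak g$ to the cobracket of the Manin triple.*

Two completions occur in (c) because formula (3) cannot be iterated. The $\hbar$-coefficient of $S'^2(e[1])$ would be $-2\sum_ie[\lambda_ir^i]$, whose terms do not tend to zero.

## 4. Weights and the exchange lemma

Let $\nu$ be a shift operator such as $1$ or $\sigma$. Say that $X$ has *weight* $\chi_\nu(w)$ if
$$[h[r],X]=2r(w)X,\qquad [b(y),X]=2G(w,\nu y)X .$$
Weights are linear functions on $h[k]$, and they add under products. Relations (R2) and (R1) give:

| field | weight |
|---|---|
| $e(w)$ | $\chi_\sigma(w)$ |
| $f(w)$ | $-\chi_1(w)$ |
| $K^+(w)$ | $\chi_\sigma(w)-\chi_1(w)$ |
| $K^-(w)$ | $\chi_\sigma(\sigma w)-\chi_1(w)$ |

In particular, (R1) alone implies that $Q(z,w)$ has weight $\chi_\sigma(z)-\chi_1(w)$.

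**Lemma 2.** *Relations (R1) and (R2) imply*
$$\{K^+,e\}_+=\{\sigma^{-1}K^-,e\}_+=0,\qquad \{K^+,f\}_-=\{K^-,f\}_-=0 .$$

*Proof.* Exponentiating (R2) gives
$$\begin{aligned}K^+(z)e(w)&=g(z,w)\,e(w)K^+(z),&\quad e(z)K^-(w)&=g(z,\sigma w)\,K^-(w)e(z),\\ f(w)K^+(z)&=g(z,w)\,K^+(z)f(w),&\quad K^-(w)f(z)&=g(z,w)\,f(z)K^-(w).\end{aligned}\tag{4}$$
These identities make sense. Modulo $\hbar^n$, $K^+(z)$ is a Laurent series in $z$, and all modes of $K^-$ involve one bounded set of words. So each product of two fields in (4) can be paired with, and hence multiplied by, any element of $k_w((z))$.

Replace $w$ by $\sigma^{-1}w$ in the upper right identity. Then multiply all four by $p$ and use $pg=-\tilde p$. ∎

## 5. Flatness: proof of (a)

**Step 0: reduction modulo $\hbar$.** We have $G\equiv C$ and $a+b\equiv h$. The non-zero right sides of (R1) become $2c\,\partial r(w)$ and $2c\,\gamma(w,z)$, and
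$$\langle\gamma(w,z),\lambda(z)\lambda'(w)\rangle\equiv\langle\partial\lambda,\lambda'\rangle\qquad(\lambda,\lambda'\in\Lambda).\tag{5}$$
Also $Q\equiv\delta(z,w)h(w)+c\,\partial_w\delta(z,w)$. Since $\nabla a=\ell$, (R5) becomes $\nabla e=\nabla f=\nabla h=0$. Every antisymmetric regular function is $\theta$ times a symmetric one, so (R4) becomes $[e(z),e(w)]=[f(z),f(w)]=0$. These are the relations of $U(\mathfrak g)$.

**Step 1: one current.** Let $\mathcal F_e$ be the free algebra on $e[k]$, and let $\mathcal N^+=\mathcal F_e/\mathcal R$ be its quotient by $\{e,e\}_+=0$. The part of $\mathcal F_e$ of length $m$ is $k_m[[\hbar]]$. In it, $\mathcal R$ is spanned by the functions $p(z_j,z_{j+1})F$ with $F$ symmetric in $z_j,z_{j+1}$.

Symmetric functions and $\mathcal R$ together span $k_m[[\hbar]]$, because they do so modulo $\hbar$. The sum is direct, because the map
$$F\longmapsto\operatorname{Sym}\Big(F\prod_{i<j}\frac{p(z_j,z_i)}{\theta(z_j,z_i)}\Big)$$
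kills $\mathcal R$ and, modulo $\hbar$, is the identity on symmetric functions. So $\mathcal N^+$ is flat. Replacing $p$ by $-\tilde p$ gives the same for the algebra $\mathcal N^-$ defined by $\{f,f\}_-=0$.

**Step 2: the algebra without $D$.** Let $\mathcal U'$ be defined by (R1)–(R4), without the letter $D$. Let $H$ be the algebra on $c$ and $h[k]$ defined by (R1). By Lemma 1, the last right side of (R1) lies in $(\wedge^2R)[c][[\hbar]]$. So $H$ is a Heisenberg algebra over $\mathbb C[c][[\hbar]]$, and it is flat by classical PBW.

On the flat module $W=\mathcal F_e\otimes\mathcal N^-\otimes H$ define continuous operators as follows.

- The field $e$ acts by left multiplication on $\mathcal F_e$, and $c$ acts through $H$.
- The element $h[\varphi]$ acts by left multiplication on $H$, plus the derivations of $\mathcal F_e$ and $\mathcal N^-$ prescribed by (R2). These derivations multiply $k_m$ by symmetric functions, so they commute and preserve the relations of Step 1.
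- The field $f$ acts on $W_0=1\otimes\mathcal N^-\otimes H$ by left multiplication. It is extended to $W$ by the rule $f(w)e(z)v=e(z)f(w)v-Q(z,w)v$.

By construction, (R1), (R3) and the first line of (R2) hold. For the relations on $f$, note that *an operator which vanishes on $W_0$ and commutes with $e$ is zero.*

For $x\in h[k]$, the operator $[x,f(w)]+\chi_1(w)(x)f(w)$ vanishes on $W_0$. It commutes with $e(z)$ by the Jacobi identity, since $Q$ has weight $\chi_\sigma(z)-\chi_1(w)$. So all of (R2) holds, and Lemma 2 applies on $W$. By (R3),
$$\hbar\,[e[\varphi],f]=\varphi K^+-(\sigma\varphi)K^-,\qquad \hbar\,[e,f[\varphi]]=\varphi K^+-(\sigma^{-1}\varphi)(\sigma^{-1}K^-).$$
Hence, by Lemma 2, $\{f,f\}_-$ commutes with $e$, and $\{e,e\}_+$ commutes with $f$.

The first fact gives $\{f,f\}_-=0$ on $W$. The second shows that $\mathcal R\otimes\mathcal N^-\otimes H$, which is stable under $e$ and $h[k]$, is also stable under $f$. The quotient $\mathcal N^+\otimes\mathcal N^-\otimes H$ is therefore a $\mathcal U'$-module.

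The multiplication map $\mathcal N^+\otimes\mathcal N^-\otimes H\to\mathcal U'$ is onto, because it is onto modulo $\hbar$. Acting on $1\otimes1\otimes1$ gives a left inverse. So it is an isomorphism, and $\mathcal U'$ is flat.

**Step 3: adjoining $D$.** We check that (R5) defines a derivation of $\mathcal U'$, that is, that $\nabla$ respects (R1)–(R4). We have $\nabla\delta=0$, $\nabla G=\gamma=-\tilde\gamma$, $\nabla a=\ell$, and
$$[\ell(z),e(w)]=2\gamma\,e(w),\qquad[\ell(z),f(w)]=-2\gamma\,f(w),\qquad\hbar[\ell(z),b(w)]=2(1-\sigma_w)\gamma,$$
where $\gamma=\gamma(z,w)$. So $\ell(z)$ commutes with $e(z)$ and $f(z)$, and $\ell(z)-\ell(\sigma z)$ commutes with $b(z)$.

If $[x,\nabla x]$ is central, then $\nabla\exp x=\frac12(\nabla x\cdot\exp x+\exp x\cdot\nabla x)$. Therefore
$$\nabla K^+=\hbar\ell K^+,\qquad\nabla K^-(z)=\tfrac\hbar2\big(\ell(z)K^-(z)+K^-(z)\ell(\sigma z)\big).\tag{6}$$

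The commutation relations of $h[r]$ are respected because $h[r]$ commutes with $\ell$. The others are checked as follows.

*(R1).* We have
$$\hbar\nabla[b(z),b(w)]=-\big((1+\sigma_z)(1-\sigma_w)+(1-\sigma_z)(1+\sigma_w)\big)\gamma=2(1-\sigma_z\sigma_w)\tilde\gamma .$$

*(R2).* For $X=e$ (upper sign) and $X=f$ (lower sign),
$$\big(\nabla-\tfrac\hbar2\ell(w)\big)[b(z),X(w)]=\big(\pm(1+\sigma_z)+(\sigma_z-1)\big)\tilde\gamma\cdot X(w).$$
This is $2\gamma(w,\sigma z)e(w)$, respectively $-2\gamma(w,z)f(w)$, as required.

*(R3).* Each of $Y=e(z)f(w)$, $f(w)e(z)$ and $Q(z,w)$ satisfies $\nabla Y=\frac\hbar2(\ell(w)Y+Y\ell(z))$. For the first, use that $\ell(z)-\ell(w)$ commutes with it. For the last, use (6).

*(R4).* Both $Y=p\,e(z)e(w)$ and $Y=\tilde p\,f(z)f(w)$ satisfy
$$\nabla Y=\big(\mu+\hbar\gamma+\tfrac\hbar2\ell(z)+\tfrac\hbar2\ell(w)\big)Y,$$
because $pg=-\tilde p$ gives $\mu+\hbar\gamma=\tilde\mu+\hbar\tilde\gamma$. The factor is symmetric in $z$ and $w$, so the relation $Y+\tilde Y=0$ is respected.

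Thus $\mathcal U$ is the $\hbar$-adically completed skew polynomial ring $\mathcal U'[D]$, and it is flat. By Step 0, the ordered words form a topological basis.

By the relations, the subalgebra generated by $\mathfrak g_+$ is $\mathcal N^+$ times the span of the ordered monomials in $h[r^i]$ and $D$. The one generated by $\mathfrak g_-$ is $\mathcal N^-$ times the span of those in $h[\lambda_i]$ and $c$. So they are flat deformations of $U(\mathfrak g_\pm)$.

**Step 4: the completion.** This step does not use the form of the relations. Let $J_N\subset I_N$ consist of the sums of *ordered* words whose last letter has degree $\ge N$. A bounded set contains only finitely many ordered words outside $J_N$. So almost all members of a summable family lie in $J_N+\hbar^n\mathcal U$.

We claim that $I_M\subset J_N+\hbar^n\mathcal U$ for large $M$. By induction on $n$, suppose that $I_L\subset J_N+\hbar^{n-1}\mathcal U$. For letters $x,y$ write
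$$xy-yx=[x,y]_{\mathfrak g}+\hbar u_{xy}.$$
The $u_{xy}$ with $x,y$ of degree $\ge0$ are summable. So we can choose $M\ge\max(L,N,1)$ such that $u_{xy}\in I_L+\hbar^{n-1}\mathcal U$ whenever both degrees are $\ge M$.

Take a word whose last letter has degree $\ge M$, and swap two adjacent letters that are out of order. If they are the last two, both have degree $\ge M$. In every case the term containing $\hbar u_{xy}$ lies in $\hbar I_L+\hbar^n\mathcal U\subset J_N+\hbar^n\mathcal U$. The other terms still end in degree $\ge M$, and are shorter or have fewer inversions. Induction on length and inversions proves the claim.

Hence $\hat{\mathcal U}=\varprojlim\mathcal U/(J_N+\hbar^n\mathcal U)\cong\hat U(\mathfrak g)[[\hbar]]$, and this contains $\mathcal U$.

Call a module *smooth* if every vector is killed by some $I_M+\hbar^n\mathcal U$. For $u\in\mathcal U$, the products $xu$ with $x$ a letter of degree $\ge0$ are summable. So the modules $\mathcal U/(I_N+\hbar^n\mathcal U)$ are smooth, and the product extends to $\hat{\mathcal U}$. The mirror argument applies to $\check{\mathcal U}$. This proves (a).

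## 6. The coproduct: proof of (b)

The right sides of (2) are fields on any tensor product of smooth modules. Consequently, in a bounded set of words, all but finitely many kill a given vector. So (2) defines an algebra map $\mathcal F\to\hat{\mathcal U}\hat\otimes\hat{\mathcal U}$. It induces a map on $\hat{\mathcal U}$ as soon as it respects the relations.

Put $E(z)=e_1(z)K_2^+(z)$ and $F(z)=K_1^-(z)f_2(\sigma_1z)$. Then $\Delta e=E+e_2$, $\Delta f=f_1+F$ and $\Delta\sigma=\sigma_1\sigma_2$.

*(R1).* The contributions of the two tensor factors telescope.

*(R2).* Take weights with respect to $\Delta h[k]$. A weight $\chi_\nu$ in the first factor stays $\chi_\nu$, and in the second factor it becomes $\chi_{\sigma_1\nu}$. By the table, $E(w)$ and $e_2(w)$ have weight $\chi_{\sigma_1\sigma_2}(w)$, while $f_1(w)$ and $F(w)$ have weight $-\chi_1(w)$.

*(R3).* By (4),
$$E(z)F(w)=g(z,\sigma_1w)\,K_1^-(w)e_1(z)\,K_2^+(z)f_2(\sigma_1w)=F(w)E(z).$$
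Here $g$ may be moved between the tensor factors because, on a vector, both give Laurent series in $z$ whose coefficients are Laurent series in $w$. Hence
$$[\Delta e(z),\Delta f(w)]=Q_1(z,w)K_2^+(z)+K_1^-(w)Q_2(z,\sigma_1w).$$
The two terms containing $\delta(z,\sigma_1w)$ cancel, and the remaining two make up $\Delta Q$.

*(R4).* We have $\{E,E\}_+=\{e_2,e_2\}_+=\{f_1,f_1\}_-=0$ by (R4), since the modes of $K^+$ commute. We have $\{E,e_2\}_+=\{f_1,F\}_-=0$ by Lemma 2.

It remains to treat $\{F,F\}_-$. By Lemma 1, $p(\sigma_1z,\sigma_1w)=\eta\,p(z,w)$ for a unit $\eta$ depending on $c_1$. Exponentiating (R1) gives $K_1^-(z)K_1^-(w)=(\tilde\eta/\eta)K_1^-(w)K_1^-(z)$. Therefore
$$\{F,F\}_-=\tilde\eta^{-1}K_1^-(z)K_1^-(w)\cdot\{f_2,f_2\}_-(\sigma_1z,\sigma_1w)=0 .$$

*(R5).* Let $\nabla'$ be defined using $\Delta D$, and put $\ell_\pm=\ell_1\pm\ell_2$, so that $\Delta\ell=\ell_+$. Computing $\operatorname{ad}\Gamma$ from (R1) and (R2), we get
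$$\nabla'e_1=\tfrac\hbar2\ell_-e_1,\quad\nabla'e_2=\tfrac\hbar2\ell_+e_2,\quad\nabla'f_1=\tfrac\hbar2\ell_+f_1,\quad\nabla'f_2=-\tfrac\hbar2\ell_-f_2,$$
$$\nabla'b_1=-\tfrac12(\ell_++\sigma_1\ell_-),\qquad\nabla'b_2=-\tfrac12(\sigma_2\ell_+-\ell_-).$$
As in (6), $\nabla'K_2^+=\hbar\ell_2K_2^+$ and $\nabla'K_1^-=\frac\hbar2(\ell_+K_1^-+K_1^-\,\sigma_1\ell_-)$. Adding gives
$$\nabla'E=\tfrac\hbar2\ell_+E,\qquad\nabla'F=\tfrac\hbar2\ell_+F,\qquad\nabla'\Delta b=-\tfrac12(1+\sigma_1\sigma_2)\ell_+ .$$
The relation for $h[r]$ holds because $\Gamma$ commutes with $\Delta h[r]$.

Coassociativity is immediate on generators, since $\Delta K^+=K_1^+K_2^+$ and $\Delta K^-(z)=K_1^-(z)K_2^-(\sigma_1z)$. The assertions about $\varepsilon$ and the two subalgebras are read off from the formulas. This proves (b).

## 7. The antipode and the classical limit

**Proof of (c).** Every $u\in\mathcal U$ has an expansion $\Delta u=\sum_m m\otimes u_m$ over ordered words $m$, with two properties.

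- Each map $u\mapsto u_m$ is continuous from $\mathcal U$ to $\mathcal U$.
- Modulo $\hbar^n$, the words $m$ that occur stay in a bounded set when the words of $u$ do.

For $u\in\mathfrak g$ this follows from (2) and the two facts about $K^\pm$ noted after (4). It passes to products and to sums of summable families.

For continuous linear maps $\alpha,\beta:\mathcal U\to\hat{\mathcal U}$, put
$$(\alpha*\beta)(u)=\sum_m\alpha(u_m)\beta(m).$$
A given vector of a smooth module is killed by $\beta(m)$ for almost all $m$ in a bounded set. So the sum converges and is continuous in $u$. It can be computed from any expansion of $\Delta u$ whose first factors are summable. Coassociativity then makes $*$ associative, with unit $\varepsilon$.

By (a), this convolution algebra is $\hbar$-adically complete and reduces modulo $\hbar$ to the classical one. The inclusion $\mathcal U\to\hat{\mathcal U}$ is invertible modulo $\hbar$, with the classical antipode as inverse. Hence it has a two-sided inverse $S'$. This is the identity in (c).

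The same construction applies to continuous bilinear maps. There $(u,v)\mapsto S'(v)S'(u)$ is a left inverse of multiplication, and $(u,v)\mapsto S'(uv)$ is a right inverse. So the two agree, and $S'$ is an anti-homomorphism.

Solving $\sum S'(u_{(2)})u_{(1)}=0$ for $u\in\mathfrak g$ gives (3) and the stated sign changes. For $u=D$, the term coming from $\Gamma$ vanishes because $\gamma$ is antisymmetric.

As an anti-homomorphism that is continuous on $\mathfrak g$, the map $S'$ extends to $\check{\mathcal U}\to\hat{\mathcal U}$. The extension is an isomorphism because it is one modulo $\hbar$. Applying its inverse to the identity in (c) gives the antipode axioms.

**Proof of (d).** By (2), the elements of $\mathfrak g$ are primitive modulo $\hbar$. Let $\kappa=(\Delta-\Delta^{\rm op})/\hbar$ modulo $\hbar$, and write $x\wedge y=x\otimes y-y\otimes x$. Then
$$\kappa\,e(z)=e(z)\wedge a(z),\qquad\kappa D=-\tfrac12\Gamma,\qquad\kappa\,h[r]=0,$$
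$$\kappa f(z)=-b(z)\wedge f(z)-c\wedge\partial f(z),\qquad\kappa\,b(z)=-c\wedge\partial b(z),\qquad\kappa c=0 .$$
By (5), the first line is the transpose of the brackets of $\mathfrak g_-$, namely
$$[f[\varphi],h[\lambda]]=2f[\lambda\varphi],\qquad[h[\lambda],h[\lambda']]=2\langle\partial\lambda,\lambda'\rangle c .$$
The second line is minus the transpose of the brackets of $\mathfrak g_+$, namely
$$[h[r],e[\varphi]]=2e[r\varphi],\qquad[D,e[\varphi]]=e[\partial\varphi],\qquad[D,h[r]]=h[\partial r].$$
This is the cobracket of the Manin triple. The theorem is proved. ∎

## 8. Agreement with the printed statement

We have used the normalization of [ER2]. The objects of [ER1] are
$$K=c/2,\qquad h^-=q^{K\partial}b,\qquad f^{\rm ER}=\hbar\,q^{K\partial}f,\qquad (T+U)h^+=a,\qquad a_0=\tilde C .$$
The square brackets in (2.20) and (2.25) there equal $\ell$. Both bracketed expressions in (2.24) equal $-\ell$, because (2.1) says that $(U+U^*)\lambda=-(T\lambda)_R$. The sum in (2.22) is $\Gamma$.

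With this substitution the printed formulas become ours, under the following readings.

- As in [ER2], $\delta$ is normalized by $\omega$, and $z-w$ stands for an equation of the diagonal.
- The factor in $[h^-,h^-]$ is $2/\hbar$, as in (2.6). Theorem 5 misprints it as $1/\hbar$.
- As in any double, the coproduct (2.8)–(2.9) enters with its factors reversed (compare [ER2]). Accordingly, (2.13) gives the inverse of $S'$.
- In §3 of [ER1], $\partial$ must be replaced by $-\partial$. This correction is recorded in [EF].

Only the quadratic relations (3.22) and (3.23) need an argument, because their coefficients are defined by differential equations. Put $\gamma_0=-\partial_zA-A^2$. It has at most a simple pole on the diagonal, and $\gamma_0-\tilde\gamma_0=-(\partial_z+\partial_w)A$ is regular. A simple pole would double in this difference, so $\gamma_0$ is regular.

The regular series $\phi,\psi$ of (3.7) vanish at $\hbar=0$ and satisfy
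$$(\partial_\hbar+\partial_z)\psi=-1-\gamma_0\psi^2,\qquad(\partial_\hbar+\partial_z)\phi=-\gamma_0\psi .$$
Substitution shows that $y=\phi-\log(1+A\psi)$ satisfies $(\partial_\hbar+\partial_z)y=A$. Hence
$$y(\hbar)=\frac{1-q^{-\partial_z}}{\partial_z}A=\log(\theta/\theta_-)+\hbar\cdot\text{regular},\qquad y(\hbar)-y(-\hbar)=2\hbar T_zA .$$
Relation (3.22) reads $P\,e(z)e(w)=P'\,e(w)e(z)$, with
$$P=\theta\exp\big(\phi(\hbar)-y(-\hbar)\big),\qquad P'=q^{2\tau}\theta\exp\big(\phi(\hbar)-y(\hbar)\big).$$
Relation (3.23) reads $P'f(z)f(w)=Pf(w)f(z)$. Now $P$ is a unit times $p$, and $P'/P=g=-\tilde p/p$. So these two relations are (R4), up to invertible factors.
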